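\documentclass[a4paper, 12pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Post}{Post}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Mem}{\mathcal{M}}
\newcommand{\Mon}{\mathcal{N}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defas}{\coloneqq}
\newcommand{\stest}{s_{\mathrm{test}}}
\newcommand{\sref}{s_{\mathrm{ref}}}

\title{Approximating the optimal cost of reachability in POMDPs is 2EXPTIME-complete}
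\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    In a partially observable Markov decision process (POMDP), a controller steers a stochastic system whose state it cannot see.
    The complexity of deciding whether a target can be reached almost-surely or limit-surely is known, both for general and for small-memory policies.
    We study the minimum expected cost of reaching the target when every step has a positive cost.
    A doubly exponential approximation algorithm has been known for a decade, against an EXPTIME lower bound.
    We prove that additive approximation is 2EXPTIME-complete, already for the expected number of steps, and that it unconditionally requires time $2^{2^{\Omega(n)}}$ on POMDPs with $n$ states.
    We also prove that policies need doubly exponential memory to come within a doubly exponential factor of the optimum, and that approximating the discounted value is EXPTIME-complete for every constant error below $1/2$.
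\end{abstract}

\section{Introduction}

\paragraph{MDPs and POMDPs.}
In a Markov decision process (MDP), a controller repeatedly picks an action and the system answers with a random transition.
In a partially observable MDP (POMDP), the controller is shown only an observation of the current state~\cite{PT87}.
When there is a single observation, the model is called a blind MDP.

\paragraph{Reachability objectives and computational problems.}
Given a target state, one may ask whether some policy reaches it with probability~$1$ (almost-sure winning), whether policies reach it with probabilities tending to~$1$ (limit-sure winning), or what the best probability is.
None of these questions accounts for time or resources.
The \emph{optimal cost} problem does: every step has a positive cost, and the controller minimizes the expected total paid before the target is reached.
With unit costs, this is the minimum expected time to the target.

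\paragraph{Significance of the optimal cost.}
This is the stochastic shortest path problem under partial observation.
It contains almost-sure winning, because the optimal cost is finite exactly when an almost-sure winning policy exists.
It also contains discounted POMDPs~\cite{BG09}.
Unlike the best reachability probability, it can be approximated in every POMDP, with no restriction on the model or on the policies.

\paragraph{Previous results.}
For general policies, almost-sure winning is EXPTIME-complete \cite{CDH10, BGB12}, limit-sure winning is undecidable~\cite{GO10}, and the best reachability probability cannot be approximated~\cite{MHC03}.
Chatterjee, Chmel\'ik, Gupta and Kanodia~\cite{CCGK16} proved that the optimal cost can be doubly exponential and gave a doubly exponential algorithm that approximates it.
To our knowledge, the best lower bound for this problem was the EXPTIME-hardness inherited from almost-sure winning.
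For approximating the discounted value, the best lower bound we know of is the PSPACE-hardness inherited from finite horizons~\cite{PT87}.

\paragraph{Small-memory policies.}
With constant memory, almost-sure winning is NP-complete~\cite{CCD16}.
Asadi, Chatterjee, Saona and Shafiee~\cite{ACSS24} proved the same for limit-sure winning.
Their witnesses lower the probability of failure by waiting longer and longer.
This suggests the two questions we address: how hard is planning once time is charged for, and how much does a small memory then lose?

\paragraph{Our contributions.}
Our main result is that approximating the optimal cost is 2EXPTIME-complete (Theorem~\ref{thm:main}).
Hence the doubly exponential running time in~\cite{CCGK16} is unavoidable.
Our second result is that doubly exponential memory is necessary, even for a doubly exponential approximation ratio and even with randomized memory updates (Theorem~\ref{thm:memory}).
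We also determine the complexity of the neighboring problems in Table~\ref{tab:summary}, including discounted POMDPs.

\begin{table}[ht]
    \centering
    \small
    \begin{tabular}{|l|c|c|c|}
        \hline
        Criterion & POMDPs & Blind MDPs & Reference \\
        \hline \hline
        Discounted reward & EXPTIME & PSPACE & Theorem~\ref{thm:discounted} \\
        \hline
        Positive costs, no dead ends & EXPTIME & PSPACE & Theorem~\ref{thm:discounted} \\
        \hline
        Positive costs & \textbf{2EXPTIME} & EXPSPACE & Theorem~\ref{thm:main}, Corollary~\ref{cor:blind} \\
        \hline
        Nonnegative costs & Undecidable & Undecidable & Proposition~\ref{prop:zero} \\
        \hline
    \end{tabular}
    \caption{Additive approximation under general policies. Each decidable problem is complete for the class shown. The main result is in bold. What is new is the lower bounds; the upper bounds use known techniques.}
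    \label{tab:summary}
\end{table}

\paragraph{Technical contributions.}
The usual EXPTIME-hardness proof for POMDPs asks the controller to simulate an alternating machine, while the hidden state watches one tape cell and chance makes the universal choices~\cite{CDH10}.
Both devices fail one exponential higher.
The hidden state is too small to hold the address of a cell, and chance may find a rejecting branch with only triply exponentially small probability.
We replace the first device by a finite-state test that charges the squared difference of two configurations read as numbers.
We replace the second by a sum-check protocol.
The resulting penalty is doubly exponentially small, and a doubly exponential delay turns it into a large cost.

\paragraph{Related works.}
The ingredients that we combine come from earlier work.
Reading a word as a probability is due to Rabin~\cite{Rab63}, and testing equality by a squared difference is standard in undecidability proofs for probabilistic automata, see~\cite{BC03}.
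Checking a binary counter with a small nondeterministic automaton is in the tradition of Meyer and Stockmeyer~\cite{MS72}.
The sum-check protocol is from~\cite{LFKN92}, and its layer-by-layer use is from~\cite{GKR15}.
The idea of using a dead end to force a doubly exponential delay is from~\cite{CCGK16}.
Our memory bound uses the argument of Hellman and Cover~\cite{HC70}, in the spanning-tree form of~\cite{LR86}.

Recent work on approximation treats subclasses, such as posterior-deterministic POMDPs~\cite{FGKPV26} and revealing POMDPs, whose long-run average value is EXPTIME-complete to approximate~\cite{ACL26}.
The latter lower bound is a reduction from almost-sure safety.
It does not carry over to discounting, because a violation of safety may take doubly exponential time to appear.

\section{Preliminaries}

\paragraph{POMDPs.}
We write $\Delta(X)$ for the probability distributions on a finite set $X$.
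A POMDP $P = (\S, \A, \delta, \Z, o, s_0)$ has finite sets $\S$, $\A$, $\Z$ of states, actions and observations, a transition function $\delta \colon \S \times \A \to \Delta(\S)$, an observation function $o \colon \S \to \Z$, and an initial state $s_0$.
It is \emph{blind} if $|\Z| = 1$.
We let $n \defas |\S|$.
All numbers in the input are rational and written in binary.

\paragraph{Policies.}
At time $t \ge 0$ the controller sees $z_t \defas o(s_t)$ and picks $a_t$, and then $s_{t+1}$ is drawn from $\delta(s_t, a_t)$.
A policy $\sigma$ maps each history $z_0 a_0 \cdots z_t$ to a distribution of $a_t$.
A policy has \emph{memory} $|\Mem|$ if it is given by a finite set $\Mem$ with an initial element, an action rule $\Mem \times \Z \to \Delta(\A)$, and an update rule $\Mem \times \Z \times \A \to \Delta(\Mem)$.

\paragraph{Optimal cost.}
We fix an absorbing target $\top \ne s_0$ and let $\tau \le \infty$ be the time at which it is reached.
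Every state $s \ne \top$ and action $a$ have a positive integer cost $c(s, a)$.
Define
\[
    \cost(s, \sigma) \defas \EE_s^\sigma \Big[ \sum_{t < \tau} c(s_t, a_t) \Big], \qquad \val(s) \defas \inf_\sigma \cost(s, \sigma) \,.
\]
A policy of finite cost reaches $\top$ almost surely.
Whether $\top$ has an observation of its own does not affect these quantities.
A \emph{dead end} is a state with no path to $\top$.

\paragraph{Discounted value.}
For rewards $r \colon \S \times \A \to [0, 1]$ and $\gamma \in (0, 1)$, let
$\val_\gamma \defas \sup_\sigma \EE_{s_0}^\sigma [ (1 - \gamma) \sum_{t \ge 0} \gamma^t r(s_t, a_t) ]$.

\paragraph{Computational problems.}
The \emph{approximation problem} is, given $P$, $c$ and $\eps \in (0, 1]$, to output a number within $\eps$ of $\val(s_0)$, or to report that $\val(s_0) = \infty$.
In the \emph{comparison problem}, we are given two states whose values are finite and differ by at least $1$, and we must say which value is smaller.
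This is the task of a controller that chooses between two actions, and two approximations solve it.
We call approximation \emph{complete} for a class if it can be done with the resources of the class and comparison is hard for the class under polynomial-time many-one reductions.

\section{Computational Complexity}

We begin with a gadget that is used throughout.

\begin{example}[A long wait with two states]
    \label{ex:wait}
    Fix integers $B \ge 2$ and $j \ge 1$.
    Suppose that some actions are \emph{end markers}, which cut the sequence of actions into \emph{blocks}.
    The gadget $W_j$ has a hidden flag, which is raised at the start of each block.
    At every step of the block, a raised flag stays raised with probability $B^{-j}$, and a lowered flag stays lowered.
    The play leaves the gadget at the end of the first block that the flag survives.
    If all blocks have length $L$ and $N \defas B^L$, then the flag survives a block with probability $N^{-j}$.
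    So the expected time spent in $W_j$ is exactly $L N^j$. \qed
\end{example}

\paragraph{Role of dead ends.}
A controller that pays for time would like to keep the blocks short.
However, a policy of finite cost cannot take any risk of entering a dead end.
So a rule is obeyed as soon as its violation is noticed with positive probability.
This lets $O(k)$ states enforce $L = k 2^k$, and then $N$ is doubly exponential in $k$.

\medskip
Our main theorem is the following.

\begin{theorem}
    \label{thm:main}
    Approximating the optimal cost in POMDPs is 2EXPTIME-complete, and hardness holds with unit costs and two observations.
    Moreover, there are $\alpha > 0$ and fixed finite sets of actions, observations and transition probabilities such that, on unit-cost POMDPs with $n$ states built from these sets:
    \begin{enumerate}
        \item the optimal cost can be approximated within $1$ in time $2^{2^{O(n)}}$;
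        \item no deterministic algorithm approximates it within $2^{2^{\alpha n}}$ in time $2^{2^{\alpha n}}$.
    \end{enumerate}
\end{theorem}

After quoting two known results, we prove the upper bound in a form that also serves the extensions.
We then prove the lower bound, which is the main part.
The extensions concern blind MDPs, memory, discounting and zero costs.

\subsection{Previous Concepts}

\paragraph{Supports and allowed actions.}
A \emph{support} is a nonempty set $U \subseteq \S \setminus \{\top\}$ of states with a common observation.
Let
\[
    \Post(U, a, z) \defas \{ s' \ne \top : o(s') = z \text{ and } \delta(s, a)(s') > 0 \text{ for some } s \in U \} \,.
\]
Iterating $\Post$ along a history gives the current support.
A support is \emph{winning} if one policy reaches $\top$ almost surely from all its states.
An action $a$ is \emph{allowed} at $U$ if every nonempty $\Post(U, a, z)$ is winning.
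Let $\sigma_{\mathrm{all}}$ be the policy that tracks the support and plays a uniformly random allowed action.

\begin{theorem}[\cite{BGB12, CDH10}, see also~\cite{CCGK16}]
    \label{thm:supports}
    The winning supports can be computed in time $2^{O(n)}$ times a polynomial in the input size.
    An almost-sure winning policy almost surely plays only allowed actions before it reaches $\top$.
    The policy $\sigma_{\mathrm{all}}$ reaches $\top$ almost surely from every winning support.
\end{theorem}

\paragraph{Absorption probabilities.}
Consider a finite Markov chain with kernel $K$ and a set $X$ of states that is left almost surely from each of its elements.
An \emph{exit map} $f$ assigns a successor $f(x)$ to every $x \in X$ without creating a cycle.
Its weight is $\prod_{x \in X} K(x, f(x))$.

\begin{theorem}[{\cite[Chapter 6, Lemma 3.3]{FW84}}]
    \label{thm:tree}
    The probability that the chain started at $x \in X$ leaves $X$ at the state $y$ equals the total weight of the exit maps that lead from $x$ to $y$, divided by the total weight of all exit maps.
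\end{theorem}

In particular, if two kernels agree entrywise up to a factor $\lambda \ge 1$, then these probabilities agree up to a factor $\lambda^{2|X|}$.

\subsection{Upper Bound}

The doubly exponential upper bound is due to~\cite{CCGK16}.
We give a proof by rounding beliefs to a grid, as in~\cite{Lov91}, because we need explicit bounds.
Let $C$ be the largest cost and $\eta$ the least positive transition probability.
Put $D \defas n$ if there are no dead ends and $D \defas n 2^n$ otherwise.
Let $M \defas C D \lceil |\A| / \eta \rceil^{D}$.

\begin{lemma}
    \label{lem:upper}
    The approximation problem can be solved in time $(M / \eps)^{O(n)}$ times a polynomial in the input size.
    If $\val(s_0) < \infty$, then some policy with memory $(M / \eps)^{O(n)}$ has cost at most $\val(s_0) + \eps$.
\end{lemma}

\begin{proof}
    If $\{s_0\}$ is not winning, then $\val(s_0) = \infty$.
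    Assume that it is winning.

    Under $\sigma_{\mathrm{all}}$, the pairs $(s, U)$ with $U$ winning and $s \in U$ form a Markov chain in which $\top$ is reachable from everywhere.
    Without dead ends, all actions are allowed and the states alone form such a chain.
    In both cases $\top$ is reached within $D$ steps with probability at least $(\eta / |\A|)^D$.
    So $\sigma_{\mathrm{all}}$ has cost at most $M$ from every such pair.

    Let $H \defas \lceil 2 M (M + 1) / \eps \rceil$ and $\theta \defas 1 / \lceil 2 H^2 C n / \eps \rceil$.
    Write $\lfloor \cdot \rfloor$ for rounding each coordinate of a vector down to a multiple of $\theta$.
    Let $U$ be winning and let $p \in [0, 1]^U$ have total mass at most $1$.
    Given $a$ and $z$, restrict $\sum_s p(s) \delta(s, a)$ to $\Post(U, a, z)$.
    Let $\pi_{a, z}$ be the mass of the result and $p_{a, z}$ its normalization, with $p_{a, z} \defas 0$ if $\pi_{a, z} = 0$.
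    Define $w_0 \defas 0$ and
    \[
        w_{h + 1}(U, p) \defas \min_{a \text{ allowed at } U} \Big[ \sum_{s \in U} p(s) c(s, a) + \sum_{z} \pi_{a, z} \, w_h \big( \Post(U, a, z), \lfloor p_{a, z} \rfloor \big) \Big] \,,
    \]
    where empty supports are omitted.
    The algorithm outputs $w \defas w_H(\{s_0\}, 1)$.
    The table has at most $(H + 1) 2^n (1 + 1 / \theta)^n$ entries, each of bit length polynomial in $H$ and the input size.
    This gives the running time.

    The cost of the first $h$ steps of a fixed policy is linear in the initial vector $p$, with coefficients in $[0, h C]$.
    Rounding only removes mass.
    So, by induction, $w_h(U, p)$ is at most the $h$-step cost of every policy that plays allowed actions.
    By Theorem~\ref{thm:supports}, $w \le \val(s_0) \le M$.

    Now let the controller store $(h, U, p)$ and play a minimizing action.
    Each rounding removes mass at most $n \theta$, and $\sum_z \pi_{a, z} \le 1$.
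    So, by induction, its $h$-step cost from $p$ is at most $w_h(U, p) + h^2 C n \theta$.
    Its first $H$ steps thus cost at most $w + \eps / 2 \le M + 1$.
    Every step costs at least $1$, so $\PP(\tau > H) \le (M + 1) / H$.
    Switching to $\sigma_{\mathrm{all}}$ at time $H$ adds at most $M (M + 1) / H \le \eps / 2$.
    The resulting policy has the stated memory and cost at most $w + \eps$.
    Hence $w \le \val(s_0) \le w + \eps$.
\end{proof}

\subsection{Lower Bound}
\label{sec:lower}

The reduction has five steps.
\begin{enumerate}
    \item We turn a long computation into a small-space game against chance that always terminates (Lemma~\ref{lem:game}).
    \item We show that a POMDP can forbid the histories accepted by a nondeterministic automaton (Lemma~\ref{lem:monitor}).
    \item We give a small automaton that enforces blocks of exponential length (Lemma~\ref{lem:ruler}).
    \item We build a POMDP in which the controller writes a play of the game, and we compute the cost of every policy (Lemma~\ref{lem:cost}).
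    \item We deduce a doubly exponential gap between positive and negative instances (Lemma~\ref{lem:gap}).
\end{enumerate}

\paragraph{Game machines.}
A \emph{game machine} is a one-tape Turing machine that is run as follows.
Before each step a fair coin is tossed.
The control state, the scanned symbol and the coin determine a nonempty set of transitions.
A player, who sees the whole past, picks one of them.
The run stops in an accepting or a rejecting state.
The machine \emph{decides} a language $\Lang$ if, on every input $x$:
\begin{itemize}
    \item it stops for every sequence of coins and choices;
    \item if $x \in \Lang$, then some strategy makes it accept for every sequence of coins;
    \item if $x \notin \Lang$, then every strategy makes it accept with probability at most $1/2$.
\end{itemize}
By the first condition, \emph{no play repeats a configuration}.
We assume, by adding an idle step, that the first coin is ignored.

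The next lemma is a variant of the protocol of Goldwasser, Kalai and Rothblum~\cite{GKR15}.
We prove it in the form we need.

\begin{lemma}
    \label{lem:game}
    Let $m = m(\ell) \ge \ell + 2$ be computable in space polynomial in $m$.
    Suppose that a deterministic one-tape machine decides $\Lang$ in time $2^{m - 2}$ on inputs of length $\ell$.
    Then a game machine decides $\Lang$ in space $m^{O(1)}$.
\end{lemma}

\begin{proof}[Proof sketch]
    The game moves backwards through the computation.
    It holds one claim about a polynomial that encodes the current tape, and it trades this claim for one about the previous tape.
    Over a large field, a false claim is unlikely ever to become true.
\end{proof}

\begin{proof}
    Let $T \defas 2^m$ and run the deterministic machine on a cyclic tape with cells $\mathbb{Z} / T \mathbb{Z}$, which we identify with $\{0, 1\}^m$.
    Let $f_t(i) \in \Sigma$ be the content of cell $i$ at time $t$, including the control state if the head is there.
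    The last configuration is repeated after the machine halts.
    There is a local rule $\Phi$ with $f_t(i) = \Phi(f_{t-1}(i - 1), f_{t-1}(i), f_{t-1}(i + 1))$.
    By letting the head return to cell $0$, we may assume that $x \in \Lang$ if and only if $f_T(0)$ is a fixed symbol $y^*$.

    Let $d \defas |\Sigma|$.
    Let $\Omega \defas \{0, \ldots, 2^b - 1\}$, where $b$ is least with $2^b \ge 2 T (3d + 2) m$.
    Let $\FF$ be the smallest prime field with at least $2^b$ elements, and regard $\Omega$ and $\Sigma$ as subsets of $\FF$.
    Extend $\Phi$ to a polynomial of degree less than $d$ in each variable.
    Let $F_t \colon \FF^m \to \FF$ be the multilinear extension of $f_t$.
    Let $E \colon \FF^{m} \times \FF^{3m} \to \FF$ be the multilinear extension of the indicator of the set of tuples $(i, i - 1, i, i + 1)$.
    Writing $w = (w^0, w^1, w^2)$ with $w^e \in \FF^m$, we have for all $i \in \FF^m$
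    \[
        F_t(i) = \sum_{w \in \{0, 1\}^{3m}} g(w), \qquad g(w) \defas E(i, w) \, \Phi \big( F_{t-1}(w^0), F_{t-1}(w^1), F_{t-1}(w^2) \big) \,.
    \]
    Indeed, both sides are multilinear in $i$ and agree on $\{0, 1\}^m$.
    The polynomial $g$ has degree at most $d$ in each variable.

    The game machine holds a claim ``$F_t(i) = y$'', starting with ``$F_T(0) = y^*$''.
    While $t \ge 1$ it does the following, and it rejects if a check fails.
    \begin{itemize}
        \item For $h = 1, \ldots, 3m$, the player writes a univariate polynomial $g_h$ of degree at most $d$.
        The machine checks that $g_h(0) + g_h(1) = y$, draws $w_h$ uniformly from $\Omega$, and sets $y \defas g_h(w_h)$.
        The claim is now that $y$ is the sum of $g(w_1, \ldots, w_h, \cdot)$ over $\{0, 1\}^{3m - h}$.
        \item The claim has become $g(w) = y$.
        Let $\kappa \colon \FF \to \FF^m$ be the curve of degree at most $2$ with $\kappa(e) = w^e$ for $e = 0, 1, 2$.
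        The player writes a polynomial $\varphi$ of degree at most $2m$.
        The machine checks that $E(i, w) \, \Phi(\varphi(0), \varphi(1), \varphi(2)) = y$ and draws $e$ uniformly from $\Omega$.
        It continues with the claim ``$F_{t-1}(\kappa(e)) = \varphi(e)$''.
    \end{itemize}
    At $t = 0$ it evaluates $F_0(i)$ and accepts if the claim is true.

    Every play stops.
    The machine stores $O(m)$ field elements of $O(m)$ bits, and it evaluates $E$ and $F_0$ in space $m^{O(1)}$ by summing over the Boolean cube.

    The \emph{correct} polynomials are $g_h(X) = \sum_{w'} g(w_1, \ldots, w_{h-1}, X, w')$, with $w'$ Boolean, and $\varphi = F_{t-1} \circ \kappa$.
    If $x \in \Lang$, writing them passes all checks and keeps all claims true.
    If the current claim is false and the check is passed, then the polynomial written is not the correct one.
    The next claim is then true only if the point drawn is a root of their difference.
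    So, if $x \notin \Lang$, the probability of acceptance is at most $T (3 m d + 2m) / |\Omega| \le 1/2$.
\end{proof}

\paragraph{Monitors.}
Let $Q$ be a POMDP with unit costs.
A \emph{monitor} is a complete nondeterministic finite automaton $\Mon$ over $\Z \times \A$ with one initial state $y_0$, which is not accepting.
A policy is \emph{legal} from $s$ if, almost surely in $Q$, no word $(z_0, a_0) \cdots (z_t, a_t)$ with $t < \tau$ is accepted by $\Mon$.

The unit-cost POMDP $Q \otimes \Mon$ has the states $(s, y)$, with observation $o(s)$, the target $\top$, and an absorbing dead end $\bot$.
From $(s, y)$ under $a$, it draws $y'$ uniformly among the successors of $y$ on the letter $(o(s), a)$, and independently draws $s'$ from $\delta(s, a)$.
If $y'$ is accepting, it moves to $\bot$.
Otherwise it moves to $(s', y')$, or to $\top$ if $s' = \top$.

\begin{lemma}
    \label{lem:monitor}
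    The cost of a policy from $(s, y_0)$ in $Q \otimes \Mon$ equals its cost from $s$ in $Q$ if the policy is legal, and is infinite otherwise.
\end{lemma}

\begin{proof}
    Until $\bot$ is entered, the run of $\Mon$ affects neither the first coordinate nor the observations.
    A legal policy almost surely avoids $\bot$, so the two costs agree.
    Under an illegal policy, some accepted word has positive probability.
    Given this word, the monitor follows an accepting run with positive probability.
    So $\bot$ is entered with positive probability, and the cost is infinite.
\end{proof}

\begin{lemma}
    \label{lem:ruler}
    Let $\Lambda \defas \{0, 1\}^3$ and $\$ \defas (1, 1, 1)$.
    For every $k \ge 2$ there is a word $\rho_k \in \Lambda^*$ of length $k 2^k$ in which $\$$ occurs exactly at the last position.
    There is also a nondeterministic automaton with $O(k)$ states and bounded branching, computable in polynomial time, such that a word is a prefix of $\rho_k^\omega$ if and only if none of its prefixes is accepted.
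\end{lemma}

\begin{proof}
    List the numbers $0, 1, \ldots, 2^k - 1$ with $k$ bits each, least significant bit first.
    Replace each bit $b$ by $(b, c, e)$, where $c = 1$ if all earlier bits of the same number are $1$, and $e = 1$ at the last bit of a number.
    This is $\rho_k$.
    The letter $(1, 1, 1)$ occurs only at the last bit of $2^k - 1$.
    The word $\rho_k^\omega$ is determined by its first $k$ letters and by the rules, for $i > k$,
    \[
        b_i = b_{i - k} \oplus c_{i - k}, \qquad c_i = e_{i - 1} \vee (b_{i - 1} \wedge c_{i - 1}), \qquad e_i = e_{i - k} \,.
    \]
    One branch of the automaton accepts at an error among the first $k$ letters.
    The other guesses a position $i - k$, stores its letter, counts $k$ steps while remembering the latest letter, and accepts if letter $i$ breaks a rule.
\end{proof}

\paragraph{Encoding plays.}
Fix a game machine $G$ that decides $\Lang$, and an input $x$ of length $\ell$.
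Choose $k \ge \max(\ell, 4)$ such that $G$ uses at most $L \defas k 2^k$ cells on $x$.
Write configurations as words in $\Gamma^L$, with the control state attached to the scanned cell.
Identify $\Gamma$ with $\{0, \ldots, B - 1\}$, and let $N \defas B^L \ge 2^{64}$.
A play has at most $N$ configurations, because none is repeated.

Write $u \vdash_z v$ if $u$ is a configuration and $v$ is a possible successor of $u$ when the coin shows $z$.
By convention, an accepting configuration is its own successor and a rejecting one has none.
For each $z$, a finite automaton that depends only on $G$ recognizes this relation by reading $u$ and $v$ in parallel.

The actions of our POMDP are the triples in $\Lambda \times \Gamma \times \Gamma$.
Those with first component $\$$ are the end markers.
The observation is $0$ at time $0$ and a fresh fair bit at every later time before $\tau$.
The \emph{transcript} of a policy is the infinite sequence $(z_t, a_t)_{t \ge 0}$ obtained by running it against such bits forever.
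In block $r \ge 1$ of a transcript, let $u_r$ and $v_r$ be the words spelled by the second and third components, and let $\zeta_r$ be the first observation.
The transcript is \emph{valid} if:
\begin{enumerate}
    \item[(V1)] the first components spell $\rho_k^\omega$, so that all blocks have length $L$;
    \item[(V2)] $u_1$ is the initial configuration of $G$ on $x$;
    \item[(V3)] $u_r \vdash_{\zeta_r} v_r$ for all $r$.
\end{enumerate}
Let $\Mon_x$ be the union of the automaton of Lemma~\ref{lem:ruler}, an automaton with $O(\ell)$ states for violations of (V2), and a fixed automaton for violations of (V3).
It has $O(k)$ states and bounded branching.
It accepts some prefix of a transcript if and only if the transcript is not valid.

Validity does not require $u_{r + 1} = v_r$.
We say that there is a \emph{mismatch at $r$} if $u_{r + 1} \ne v_r$.
Let $R \le \infty$ be the first $r$ such that $u_r$ contains the accepting state.

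\paragraph{Samplers.}
For $u \in \Gamma^L$ let $\langle u \rangle \defas \sum_{i = 1}^{L} u(i) B^{-i}$.
Distinct words give numbers at distance at least $1 / N$.
A \emph{sampler} reads $u$ and draws one hidden uniform digit per letter.
It outputs $1$ if the word drawn is lexicographically smaller than $u$, and $0$ otherwise.
It needs three states (smaller, equal so far, larger), and it outputs $1$ with probability exactly $\langle u \rangle$.

\paragraph{The POMDP $Q$.}
There are two starting states, $\stest$ and $\sref$.
All the random draws below are hidden, and they are independent of each other and of the observed bits.
From $\stest$ the play proceeds as follows.
\begin{enumerate}
    \item In each block $r$, it runs a flag as in $W_1$ and two samplers on $v_r$.
    Let $J$ be the first block that the flag survives.
    The two outputs $X, X'$ of block $J$ are stored.
    \item In block $J + 1$, it runs two samplers on $u_{J + 1}$, with outputs $Y, Y'$.
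    It stores $\xi \defas (X - Y)(X' - Y') \in \{-1, 0, 1\}$.
    \item At the end of block $R$, it stops testing and sets $\xi \defas 0$ unless $J < R$.
    With probability $(1 + \xi) / 2$ it enters $W_6$, which exits to $\top$.
    Otherwise it moves to $\top$.
\end{enumerate}
From $\sref$ the play passes through $W_2$.
Then it enters $W_6$ with probability $1/2$, and otherwise it moves to $\top$.

The POMDP $Q$ recognizes the end of a block by its marker and never counts.
So it is a fixed finite POMDP that depends only on $G$.
The reduction outputs $P_x \defas Q \otimes \Mon_x$, which has $O(k)$ states.
We keep the names $\stest$ and $\sref$ for its two starting states.

\begin{lemma}
    \label{lem:cost}
    From either starting state, a policy $\sigma$ is legal if and only if its transcript is almost surely valid.
    In that case
    \[
        \cost(\sref, \sigma) = \tfrac{1}{2} L N^6 + L N^2, \qquad
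        \cost(\stest, \sigma) = \tfrac{1}{2} L N^6 + L \, \EE[R] + \tfrac{1}{2} L N^6 \, \EE[\Pi] \,,
    \]
    where
    \[
        \Pi \defas \sum_{1 \le r < R} \frac{1}{N} \Big( 1 - \frac{1}{N} \Big)^{r - 1} \big( \langle v_r \rangle - \langle u_{r + 1} \rangle \big)^2 \,.
    \]
\end{lemma}

\begin{proof}
    The play of $Q$ is a function of the transcript and of the hidden draws, and these two are independent.
    Given any transcript and any $t$, the event $\tau > t$ has positive probability.
    So a legal policy is one whose transcript almost surely has no accepted prefix.
    This is the first claim.

    The cost from $\sref$ follows from Example~\ref{ex:wait}.
    For $\stest$, both sides are infinite if $\PP(R = \infty) > 0$.
    Otherwise, condition on a valid transcript with $R < \infty$.
    For $r < R$, the event $J = r$ has probability $\frac{1}{N} (1 - \frac{1}{N})^{r - 1}$.
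    Given this event, $X - Y$ and $X' - Y'$ are independent, and both have mean $\langle v_r \rangle - \langle u_{r + 1} \rangle$.
    So $\xi$ has conditional mean $\Pi$.
    Testing takes $L R$ steps.
    Then $W_6$ is entered with probability $(1 + \Pi) / 2$, and it takes $L N^6$ steps on average.
    Averaging over transcripts gives the formula.
\end{proof}

\begin{lemma}
    \label{lem:gap}
    In $P_x$, both $\val(\stest)$ and $\val(\sref)$ are finite.
    If $x \in \Lang$, then $\val(\stest) \le \val(\sref) - N$.
    If $x \notin \Lang$, then $\val(\stest) \ge \val(\sref) + N$.
\end{lemma}

\begin{proof}[Proof sketch]
    Both costs contain the term $\frac{1}{2} L N^6$.
    On top of it, a true accepting play costs at most $L N$, while a mismatch costs at least a constant times $L N^3$.
    The reference cost $L N^2$ lies between the two.
\end{proof}

\begin{proof}
    Consider the policy that writes a valid first block and then repeats an accepting configuration.
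    It is legal and has $R \le 2$.
    So both values are finite, and $\val(\sref) = \frac{1}{2} L N^6 + L N^2$ by Lemmas~\ref{lem:monitor} and~\ref{lem:cost}.

    Let $x \in \Lang$.
    The controller writes the play of a strategy that always accepts, using the coins $\zeta_1, \zeta_2, \ldots$, and then repeats the accepting configuration.
    This policy is legal, with $\Pi = 0$ and $R \le N$.
    Hence $\val(\sref) - \val(\stest) \ge L (N^2 - N) \ge N$.

    Let $x \notin \Lang$, and let $\sigma$ have finite cost from $\stest$.
    Then $\sigma$ is legal and $R < \infty$ almost surely.
    We define a randomized strategy for $G$.
    When it is shown the $r$-th coin, it simulates block $r$ of $\sigma$, taking this coin as $\zeta_r$ (for $r \ge 2$) and drawing the other observations itself.
    If there was no mismatch at any $r' < r$, then $u_r$ is the current configuration of $G$, and the strategy moves to $v_r$.
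    Otherwise it moves arbitrarily.
    This strategy makes $G$ accept whenever there is no mismatch at any $r < R$.
    Therefore, with probability at least $1/2$, there is a mismatch at some $r < R$.

    On this event, let $I$ be the position of the first mismatch.
    The configurations $u_1, \ldots, u_I$ begin a play of $G$, so $I \le N$.
    Keeping only the term $r = I$ of $\Pi$ gives
    \[
        \Pi \ge \frac{1}{N} \Big( 1 - \frac{1}{N} \Big)^{N - 1} \frac{1}{N^2} \ge \frac{1}{3 N^3} \,.
    \]
    Since $\Pi \ge 0$ always, $\EE[\Pi] \ge 1 / (6 N^3)$.
    By Lemma~\ref{lem:cost}, $\cost(\stest, \sigma) - \val(\sref) \ge L (N^3 / 12 - N^2) \ge N$.
\end{proof}

The two bounds now give the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    In Lemma~\ref{lem:upper}, $M$ is doubly exponential in the input size.
    For unit costs and fixed sets of actions and probabilities, $M = 2^{2^{O(n)}}$.
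    This gives membership in 2EXPTIME and item~1.

    Let $\Lang$ be in 2EXPTIME.
    By Lemma~\ref{lem:game}, a game machine decides $\Lang$ in space $2^{\ell^{O(1)}}$.
    So we can take $k$ polynomial in $\ell$, and $P_x$ is computable in polynomial time.
    Lemma~\ref{lem:gap} then reduces $\Lang$ to the comparison problem.

    For item~2, the time hierarchy theorem gives a language $\Lang$ that is decidable in time $2^{2^{O(\ell)}}$ but not in time $O(2^{2^\ell})$.
    For this language we can take $k = O(\ell)$, so $P_x$ has $n \le K \ell$ states for a constant $K$.
    The actions, observations and probabilities of $P_x$ come from fixed sets, because $Q$ is fixed and $\Mon_x$ has bounded branching.
    Let $\alpha \defas 1 / (2K)$.
    Then $2^{2^{\alpha n}} \le 2^{2^{\ell / 2}} < N / 2$.
    By Lemma~\ref{lem:gap}, two calls to an algorithm as in item~2 would decide $\Lang$ in time $O(2^{2^\ell})$, a contradiction.
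\end{proof}

\subsection{Extensions}

We first remove the observations.

\begin{corollary}
    \label{cor:blind}
    Approximating the optimal cost in blind MDPs is EXPSPACE-complete.
\end{corollary}

\begin{proof}
    A halting deterministic exponential-space machine is a game machine that ignores its coins.
    For such a machine, the observed bits can be deleted from $P_x$.
    This gives hardness.

    For the upper bound, note that with one observation the recursion of Lemma~\ref{lem:upper} does not branch.
    So we may omit the normalization: each step still removes mass at most $n \theta$, and the same estimates hold.
    Then $w$ is a minimum over sequences of $H$ allowed actions.
    A nondeterministic machine guesses such a sequence while storing only the time, the support, the rounded vector and the cost so far.
    Besides the table of winning supports, it uses space polynomial in $\log(M / \eps)$ and the input size.
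    Savitch's theorem and binary search give $w$ in exponential space.
\end{proof}

The next theorem shows that the doubly exponential memory in Lemma~\ref{lem:upper} is necessary, even for a very weak multiplicative guarantee.

\begin{theorem}
    \label{thm:memory}
    For every $k \ge 4$ there is a unit-cost POMDP with $O(k)$ states and finite optimal cost such that, for $N \defas 2^{k 2^k}$, every policy with memory at most $N$ has cost at least $N \cdot \val(s_0)$.
\end{theorem}

\begin{proof}[Proof sketch]
    The controller must learn a hidden bit from signals of bias about $1 / N$, and a wrong guess is very expensive.
    Counting the signals makes a wrong guess very unlikely.
    With $N$ memory states, a wrong guess has constant probability.
\end{proof}

\begin{proof}
    Let $B \defas 2$ and $L \defas k 2^k$.
    The actions are the pairs in $\Lambda \times \{\mathrm{wait}, 0, 1\}$.
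    Lemmas~\ref{lem:monitor} and~\ref{lem:ruler} force the first components to follow $\rho_k^\omega$.
    The first step draws a hidden fair bit $\beta$.
    Each block runs a flag as in $W_1$, and the second component of its last action decides what happens next.
    \begin{itemize}
        \item If it is a guess in $\{0, 1\}$, the play moves to $\top$ when the guess equals $\beta$.
        Otherwise the play enters $W_6$, which exits to $\top$.
        \item If it is ``wait'', the first observation of the next block is a \emph{signal}.
        The signal is $\beta$ if the flag survived, and a fair bit otherwise.
    \end{itemize}
    All other observations are blank.
    Given $\beta$, the signals are independent, and each equals $\beta$ with probability $\frac{1}{2} + \frac{1}{2N}$.

    By Hoeffding's inequality, the majority of $N^3$ signals is wrong with probability at most $e^{-N / 2}$.
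    So $\val(s_0) \le L (N^3 + 1) + L N^6 e^{-N / 2} \le 2 L N^3$.

    Take a policy of finite cost with memory at most $N$.
    It is legal, and it almost surely makes a guess.
    After each block, record its guess if it has made one, and otherwise record its memory state before it reads the next signal.
    Given $\beta$, these records form a Markov chain in which the two guesses are absorbing.
    The law of the first record does not depend on $\beta$.
    The kernel is $\sum_{z \in \{0, 1\}} \PP(\text{signal} = z \mid \beta) \, K_z$, where $K_z$ is the effect on the policy of one block with signal $z$.
    So the kernels for $\beta = 0$ and $\beta = 1$ agree entrywise up to the factor $\lambda \defas \frac{N + 1}{N - 1} \le e^{3 / N}$.

    Apply Theorem~\ref{thm:tree} to the set of reachable memory states, which is the same for both values of $\beta$.
    The probability of each guess is the same under both values of $\beta$, up to the factor $\lambda^{2N} \le e^6$.
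    Hence the guess is wrong with probability at least
    \[
        \tfrac{1}{2} e^{-6} \, \PP(\text{guess } 1 \mid \beta = 1) + \tfrac{1}{2} \PP(\text{guess } 0 \mid \beta = 1) \ge \tfrac{1}{2} e^{-6} > 10^{-3} \,.
    \]
    The cost is therefore at least $10^{-3} L N^6 \ge N \cdot \val(s_0)$.
\end{proof}

Without dead ends, and in particular under discounting, the complexity drops by exactly one exponential.

\begin{theorem}
    \label{thm:discounted}
    The discounted value can be approximated in exponential time.
    For every fixed rational $\eps \in (0, 1/2)$, it is EXPTIME-hard to distinguish $\val_\gamma \ge 1 - \eps$ from $\val_\gamma \le \eps$, where $\gamma$ is part of the input.
    Approximating the optimal cost in POMDPs without dead ends is EXPTIME-complete.
    For blind MDPs, all three statements hold with polynomial space in place of exponential time.
\end{theorem}

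\begin{proof}
    Without dead ends, $M$ is singly exponential and all actions are allowed.
    So Lemma~\ref{lem:upper} and the proof of Corollary~\ref{cor:blind} give the upper bounds for the optimal cost.
    Given a discounted POMDP, let every step move to a new target with probability $1 - \gamma$ and let it cost $2 - r(s, a)$, as in~\cite{BG09}.
    The result has no dead ends, and its optimal cost is
    \begin{equation}
        \label{eq:discount}
        (2 - \val_\gamma) / (1 - \gamma) \,.
    \end{equation}
    After scaling the costs to integers, this gives the upper bounds for $\val_\gamma$.

    Let $\Lang$ be in EXPTIME.
    By Lemma~\ref{lem:game}, a game machine decides $\Lang$ in space $L = \ell^{O(1)}$.
    Let $N \defas |\Gamma|^L$.
    We use the encoding of Section~\ref{sec:lower}, with actions in $\Gamma \times \Gamma$.
    The POMDP can now count to $L$ itself.
    It checks (V2) and (V3) deterministically, and it moves to $\bot$ at a violation.
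    In each block $r < R$ it also draws a hidden uniform position $i$, stores $i$ and $v_r(i)$, and moves to $\bot$ if $u_{r + 1}(i) \ne v_r(i)$.
    After block $R$ a new round starts from the initial configuration.
    After $K \defas 2 L \lceil 1 / \eps \rceil$ completed rounds the play moves to an absorbing state with reward $1$.
    All other rewards are $0$.
    This POMDP has polynomial size.
    Let $\gamma \defas 1 - \eps / (K L N)$, which has polynomially many bits.

    If $x \in \Lang$, then the rewarding state can be reached surely within $K L N$ steps.
    So $\val_\gamma \ge \gamma^{K L N} \ge 1 - \eps$.
    Let $x \notin \Lang$, and condition on the past at the start of a round.
    As in Lemma~\ref{lem:gap}, the transcript completes this round with no violation and no mismatch with probability at most $1/2$.
    The hidden positions are independent of the transcript, so a mismatch is detected with probability at least $1 / L$.
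    Hence the round is passed with probability at most $1 - \frac{1}{2L}$, and $\val_\gamma \le (1 - \frac{1}{2L})^K \le \eps$.

    For the comparison problem, take $\eps = 1/4$ and apply the transformation behind~\eqref{eq:discount}.
    Compare the initial state with a state that costs $3/2$ per step and moves to the target with probability $1 - \gamma$.
    The two values differ by at least $\frac{1}{4(1 - \gamma)} \ge 1$, and doubling makes all costs integers.
    For blind MDPs, start from a deterministic polynomial-space machine and delete the observed bits.
\end{proof}

Finally, decidability depends on the costs being positive.
We keep the definition of $\val$, so with zero costs a policy of finite cost need not reach the target.
The proof uses the amplification gadget of Gimbert and Oualhadj~\cite{GO10}.

\begin{proposition}
    \label{prop:zero}
    For blind MDPs with costs in $\{0, 1\}$, it is undecidable whether $\val(s_0)$ is finite.
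\end{proposition}

\begin{proof}
    It is undecidable whether a given probabilistic automaton accepts some word $w$ with probability $p(w) > 1/2$~\cite{Paz71, BC03}.
    Given such an automaton with initial state $q_0$, take as actions its letters together with $\mathsf{test}$, $\mathsf{next}$ and $\#$.
    The first step picks one of two components uniformly.

    The first component is a single state of cost $1$, which moves to $\top$ with probability $7/8$ on $\#$.
    The second has the states $(q, +)$ and $(q, -)$ for every state $q$ of the automaton, and the states idle, good and bad.
    To \emph{restart} is to move uniformly to $(q_0, +)$ or $(q_0, -)$, and the component is entered by a restart.
    \begin{itemize}
        \item Letters act on $q$ as in the automaton.
        \item $\mathsf{test}$ sends $(q, +)$ to $(q_0, +)$ if $q$ is accepting, and $(q, -)$ to $(q_0, -)$ if $q$ is not accepting. It sends the other pairs to idle.
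        \item $\mathsf{next}$ sends $(q, +)$ to good and $(q, -)$ to bad, and it restarts from idle.
        \item $\#$ restarts from every state, at cost $1$ unless the state is good.
    \end{itemize}
    Unspecified transitions are loops, and unspecified costs are $0$.

    Suppose that $p(w) \le 1/2$ for all $w$, and fix a sequence of actions.
    Since $\prod_i p(w_i) \le \prod_i (1 - p(w_i))$, every $\mathsf{next}$ sends at least as much mass to bad as to good.
    So every $\#$ costs at least $1/2$ on average in the second component.
    With infinitely many $\#$, that component has infinite cost.
    With finitely many, the first component does.
    A blind policy is a mixture of sequences, so $\val(s_0) = \infty$.

    Suppose that $p \defas p(w) > 1/2$.
    In phase $j = 1, 2, \ldots$, play $((w \, \mathsf{test})^j \, \mathsf{next})^{j 2^{j + 1}} \#$.
    From a restart, one repetition reaches good with probability $p^j / 2 \ge 2^{-j-1}$ and bad with probability $(1 - p)^j / 2$.
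    So phase $j$ costs at most $e^{-j} + ((1 - p) / p)^j$ in the second component.
    In the first component it costs $O(j^2 2^j (|w| + 1) \, 8^{-j})$.
    Both series converge.
\end{proof}

\section{Conclusion and Future Work}

We determined the complexity of additive approximation for two standard infinite-horizon criteria in POMDPs.
It is 2EXPTIME-complete for the cost of reaching a target and EXPTIME-complete for discounted rewards.
Small-memory policies make the qualitative problems NP-complete, but they can lose a doubly exponential factor in cost.

Our 2EXPTIME lower bound concerns additive error only, since the hard instances have a doubly exponentially small relative gap.
For approximating the optimal cost within a factor $1 + \eps$ in the presence of dead ends, our proofs give EXPTIME-hardness and a 2EXPTIME upper bound, and we do not close this gap.
By Theorem~\ref{thm:memory}, a singly exponential algorithm for that problem cannot output its policy as an explicit finite-state controller.

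\end{document}
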